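\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{lmovconj}{Conjecture (LMOV)}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\coef}{coef}

\title[A short proof of the LMOV conjecture]
{A short proof of the Labastida-Mari\~no-Ooguri-Vafa conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short skein-theoretic proof of the Labastida-Mari\~no-Ooguri-Vafa
conjecture for all links and all framings. The pentagon identity for the skein
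dilogarithm shows that the first obstruction to the conjecture is a knot
invariant satisfying a four-term relation. This relation reduces the problem to
the torus knots $T(2,n)$, where a direct calculation settles it.
\end{abstract}

\maketitle

\section{Introduction}

String dualities often predict that a generating series is governed by integers
which cannot be seen in its definition. One such duality concerns Chern-Simons
theory. Witten \cite{W} interpreted this theory as an open topological string,
and Gopakumar and Vafa \cite{GV} proposed that on $S^3$, at large $N$, it is
described by the resolved conifold. Ooguri and Vafa \cite{OV} brought knots into
the picture. Their prediction was sharpened by Labastida, Mari\~no and Vafa
\cite{LMV,LM} and extended to framed knots by Mari\~no and Vafa \cite{MV}. The
resulting LMOV conjecture says that certain combinations of quantum group
invariants of a link are Laurent polynomials with integer coefficients, apart
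from a double pole at $q=1$. The difficulty is to show that the poles at all
other roots of unity cancel.

Lin and Zheng \cite{LZ} checked low degrees for some torus links. Liu and Peng
\cite{LP,LP2} treated all links with zero framing, using cut-and-join analysis,
cabling and a $p$-adic argument. Recently Liu, Peng and Zhu \cite{LPZ} gave a
skein-theoretic proof valid for every framing. They bound the denominators of
the connected invariants, and then cancel the remaining poles by congruences for
links colored by power sums. These rest on two identities in the Hecke algebra
on $2n$ strands near a root of unity, one for self-crossings and one for mixed
crossings, which require a lengthy calculation in representation theory.

In this paper we prove the conjecture, for every link and every framing
(Theorem \ref{thm:main}), without denominator estimates, congruence skein
relations or Hecke algebras at roots of unity. We color each component by the
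skein dilogarithm. A crossing change between two different components is then
described exactly by the pentagon identity (Lemma \ref{lem:pentagon}). The new
observation is that no identity for self-crossings is needed. Changing two mixed
crossings in either order gives a four-term relation among knots, and this
relation reduces all knots to the torus knots $T(2,n)$ (Lemma \ref{lem:knots}).
For those we examine one explicit coefficient (Lemma \ref{lem:torus}).

The skein dilogarithm is due to Ekholm and Shende \cite{ES}. Its pentagon
identity is due to Nakamura \cite{N} and Hu \cite{H}; we include a proof, by the
recursion method of \cite{ES,N}. The abelian version of the identity \cite{EKL}
was used in \cite{JKLNS} to reduce symmetric quivers to quivers with one vertex,
and our reduction from links to knots is analogous. Skein relations imposed only
at mixed crossings were studied for other purposes in \cite{CJKL,KL}.
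Congruences for torus knots close to Lemma \ref{lem:torus} were obtained by Zhu
\cite{Z}. As in \cite{LP,LPZ}, we first control the poles over $\Q$ and then
prove integrality.

\section{The Labastida-Mari\~no-Ooguri-Vafa conjecture}

\subsection{Quantum group invariants of links}

Put
\[
 v=q^{-1/2},\qquad a=t^{-1/2},\qquad [n]=v^n-v^{-n},\qquad z=[1].
\]
Links are oriented and framed, and diagrams carry the blackboard framing. The
HOMFLYPT skein of an oriented surface is spanned over $\Q(v,a)$ by diagrams up
to framed isotopy, subject to three rules: $D_+-D_-=zD_0$; a positive curl is a
factor $a$; a trivial circle is a factor $\delta=(a-a^{-1})/z$. In a product
$UV$, the diagram $U$ lies above $V$. A link $J$ in $S^3$ with $|J|$ components
has a value $\langle J\rangle$, where $\langle\emptyset\rangle=1$. The usual
skein induction gives
\begin{equation}\label{eq:homfly}
 z^{|J|}\langle J\rangle\in\Z[z^2,a^{\pm1}].
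\end{equation}
If $\cL$ has components $\cK_1,\dots,\cK_L$, then $\cL\star(f_1,\dots,f_L)$
denotes the satellite with the element $f_\alpha$ of the skein of the annulus
placed along $\cK_\alpha$. For a partition $A$, let
$\kappa_A=\sum_iA_i(A_i-2i+1)$.

Apart from textbook identities for symmetric functions \cite{Mac}, we use only
the following standard facts.

\begin{itemize}
\item[(S1)] \cite{AM,Lu}. Closed braids span a subalgebra of the skein of the
annulus which is isomorphic to the algebra of symmetric functions. The Schur
function $s_A$ corresponds to a combination $Q_A$ of closed $|A|$-strand braids
with coefficients in $\Z[v^{\pm1},[1]^{-1},[2]^{-1},\dots]$. If $\cL$ has zero
framing, then $\langle\cL\star(Q_{A^1},\dots,Q_{A^L})\rangle$ is its
$U_q(\mathfrak{sl}_N)$ invariant $W_{\vec A}(\cL;q,t)$, where $t=q^N$.%
\footnote{The convention $v=q^{1/2}$, $a=t^{1/2}$ replaces each link by its
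mirror image, which does not affect a statement about all links.}
We write $\Pi_n$ for the element corresponding to the power sum $p_n$.

\item[(S2)] \cite{AM,MM}. Raising the framing by one acts by
$\theta Q_A=a^{|A|}v^{\kappa_A}Q_A$. Evaluation on the zero-framed unknot is the
algebra homomorphism $\Pi_n\mapsto(a^n-a^{-n})/[n]$.

\item[(S3)] \cite[Theorem 4.2]{M1}. The skein of the annulus with one endpoint
on each boundary circle is a commutative algebra under nesting. Its unit is the
straight arc. Let $\omega$ be the arc which winds once in the direction of the
core. Let $f^+$ (resp.\ $f^-$) consist of $f$ and the straight arc, one wholly
above the other, so that the arc and the core cross positively (resp.\
negatively). The maps $f\mapsto f^\pm$ are algebra homomorphisms, and
$\Pi_n^+-\Pi_n^-=[n]\,\omega^n$.

\item[(S4)] (Aiston; see \cite{M2}.) The element $[n]\Pi_n/z$ is a sum of $n$
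closed braids, each having one component.

\item[(S5)] (Rosso-Jones \cite{RJ}; see \cite{MM}.) For odd $n\in\Z$, let $T_n$
be the torus knot $T(2,n)$ with framing $2n$. Then
$\langle T_n\star\Pi_d\rangle$ is the value of $\theta^{n/2}\Pi_{2d}$ on the
zero-framed unknot.
\end{itemize}

For a link with arbitrary framings $\tau_1,\dots,\tau_L$ we set
\[
 W_{\vec A}(\cL)=(-1)^{\sum_\alpha\tau_\alpha|A^\alpha|}
 \langle\cL\star(Q_{A^1},\dots,Q_{A^L})\rangle .
\]

\subsection{Labastida-Mari\~no-Ooguri-Vafa conjecture}

Take a set of variables $x^\alpha=(x^\alpha_1,x^\alpha_2,\dots)$ for each
component, and write $s_{\vec A}=\prod_\alpha s_{A^\alpha}(x^\alpha)$. Let
$\psi_k$ raise $v$, $a$ and all these variables to the $k$-th power. The
plethystic logarithm is
\[
 \Log=\sum_{k\ge1}\frac{\mu(k)}{k}\,\psi_k\circ\log ,
\]
where $\mu$ is the M\"obius function. The Chern-Simons partition function and
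the reformulated invariants $f_{\vec A}$ are given by
\[
 Z_{\mathrm{CS}}(\cL)=\sum_{\vec A}W_{\vec A}(\cL)\,s_{\vec A},\qquad
 \Log Z_{\mathrm{CS}}(\cL)=\sum_{\vec A\ne0}f_{\vec A}\,s_{\vec A}.
\]
With $\chi_A$ the characters of the symmetric group and $\mathfrak z_\nu$ the
orders of its centralizers, put
\[
 M_{AB}=\sum_\nu\frac{\chi_A(\nu)\chi_B(\nu)}{\mathfrak z_\nu}\prod_j[\nu_j].
\]

\begin{lmovconj}
For every link the following hold.
\begin{itemize}
\item[(i)] There are functions $P_{\vec B}$ with
$f_{\vec A}=\sum_{|B^\alpha|=|A^\alpha|}P_{\vec B}
\prod_\alpha M_{A^\alpha B^\alpha}$, and each of them is a finite sum
\[
 P_{\vec B}=\sum_{g\ge0}\sum_{Q\in\Z/2}
 N_{\vec B;\,g,Q}\,(q^{-1/2}-q^{1/2})^{2g-2}\,t^Q .
\]
\item[(ii)] The coefficients $N_{\vec B;\,g,Q}$ lie in $\Z$.
\end{itemize}
\end{lmovconj}

For zero framing this is the main theorem of \cite{LP,LP2}, including the
vanishing for large $g$ and $|Q|$. For general framing it is the statement of
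\cite{LPZ}, whose $P_{\vec B}$ differs from ours by a power of $a$.

\subsection{Related notations}

The substitution $p_n\mapsto[n]p_n$ is invertible, commutes with every $\psi_k$,
and sends $s_B$ to $\sum_AM_{AB}s_A$. So the $P_{\vec B}$ exist and are unique.
If $\widetilde Z(\cL)$ is obtained from $Z_{\mathrm{CS}}(\cL)$ by
$p_n(x^\alpha)\mapsto p_n(x^\alpha)/[n]$, then
\[
 \bP(\cL):=\sum_{\vec B\neq0}P_{\vec B}\,s_{\vec B}=\Log\widetilde Z(\cL).
\]

The \emph{skein dilogarithm} is the series in one variable
\begin{equation}\label{eq:psi}
 \Psi(x)=\exp\sum_{n\ge1}\frac{x^n\,\Pi_n}{n[n]}
 =\sum_A\frac{x^{|A|}\,v^{\kappa_A/2}}{\prod_{\square\in A}[h(\square)]}\,Q_A .
\end{equation}
Here $h(\square)$ is the hook length, and the second equality combines the
Cauchy identity with the hook formula for $s_A(v^{-1},v^{-3},\dots)$. Using one
variable for each component, define
\[
 Y(\cL)=\big\langle\cL\star\big(\Psi((-1)^{\tau_1}x_1),\dots,
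 \Psi((-1)^{\tau_L}x_L)\big)\big\rangle,\qquad
 \Log Y(\cL)=\sum_{\vec d\ne0}G_{\vec d}(\cL)\,x^{\vec d}.
\]
A component with $d_\alpha=0$ can be deleted without changing $G_{\vec d}$. If
$\cL$ is a split union and $\vec d$ is nonzero on both parts, then
$G_{\vec d}=0$, because $Y$ is multiplicative.

By the Cauchy identity, $\widetilde Z(\cL)$ is the value of $\cL$ with
$\prod_j\Psi((-1)^{\tau_\alpha}x^\alpha_j)$ placed along $\cK_\alpha$. A product
in the skein of the annulus is a union of parallel copies. Hence
\begin{equation}\label{eq:parallel}
 \text{the coefficient of }\prod_{\alpha,j}(x_j^\alpha)^{d_{\alpha j}}
 \text{ in }\bP(\cL)\text{ is }G_{(d_{\alpha j})}(\cL^{\parallel}),
\end{equation}
where $\cL^\parallel$ has one framed parallel copy of $\cK_\alpha$ for each
variable $x^\alpha_j$ in the monomial. Monomial symmetric functions are integer
combinations of Schur functions. It is therefore enough to show that
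$z^2G_{\vec d}(\cL)\in\Z[z^2,a^{\pm1}]$ for all $\cL$ and $\vec d$.

\section{The proof}

We treat parts (i) and (ii) of the conjecture in turn.

\subsection{Existence of the algebraic structure}

Part (i) consists of a symmetry and a statement about poles. The symmetry
follows by the argument of \cite{CLPZ}.

\begin{lemma}\label{lem:symmetry}
$G_{\vec d}(\cL)\in\Q(z^2)[a^{\pm1}]$.
\end{lemma}

\begin{proof}
We have $[n]^2\in\Z[z^2]$. By (S4), $\Pi_n/[n]$ is $z/[n]^2$ times a sum of
knots. So the coefficients of $Y(\cL)$ are $\Q(z^2)$-combinations of the
quantities \eqref{eq:homfly}. The ring $\Q(z^2)[a^{\pm1}]$ is stable under each
$\psi_k$, since $\psi_k(z^2)=[k]^2$.
\end{proof}

For the poles we need three lemmas, which are independent of each other.

\subsubsection*{Mixed crossings}
Let $\gamma$ be a simple closed curve on a surface, and let $\Psi_\gamma$ be
$\Psi$ placed along it. Let $e$ be a simple arc or closed curve which meets
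$\gamma$ once, so that the crossing in $e\gamma$ is negative. Write $e*\gamma$
for the oriented smoothing. By (S3),
\[
 \Psi(x)^-=\Psi(x)^+\exp\Big(-\sum_{n\geq 1}\frac{x^n\omega^n}{n}\Big)
 =\Psi(x)^+(1-x\omega),
\]
that is,
\begin{equation}\label{eq:pass}
 e\,\Psi_\gamma(x)=\Psi_\gamma(x)\,(e-x\;e*\gamma).
\end{equation}

Let $\Sigma$ be the punctured torus obtained from a square by identifying
opposite sides and removing a small disc about the corner. Let $\gamma_1$ be the
horizontal midline, directed to the right, and $\gamma_2$ the vertical midline,
directed upwards. The crossing in $\gamma_1\gamma_2$ is positive. Put
$\gamma_0=\gamma_2*\gamma_1$ and $\Psi_i=\Psi_{\gamma_i}$.

\begin{lemma}[Pentagon identity \cite{N,H}]\label{lem:pentagon}
In the skein of $\Sigma$,
\[
 \Psi_2(y)\,\Psi_1(x)=\Psi_1(x)\,\Psi_0(-xy)\,\Psi_2(y).
\]
\end{lemma}

\begin{proof}
Let $e$ be the top side of the square, directed to the left. This arc misses
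$\gamma_1$, and \eqref{eq:pass} applies to it for $\gamma=\gamma_0$ and
$\gamma=\gamma_2$. We \emph{close} a diagram having the same endpoints as $e$ by
adding a reversed copy of $e$ beneath everything. Let $\varphi(U)$ be the
closure of $eU$. Thus $\varphi$ adds a ring around the strands of $U$ which
cross $e$. The closure of $Ue$ is $\delta U$. For $i=0,2$, the closure of
$e*\gamma_i$ is $\gamma_i$ with one negative curl, so the closure of
$U(e*\gamma_i)$ is $a^{-1}U\gamma_i$.

We claim that both sides of the identity solve
\begin{equation}\label{eq:recursion}
 (\varphi-\delta)\,U=-a^{-1}y\;U\,(\gamma_2-x\gamma_0).
\end{equation}
Let $U$ be the left side. The ring is disjoint from $\gamma_1$, so
\eqref{eq:pass} gives
\[
 (\varphi-\delta)U=\big((\varphi-\delta)\Psi_2(y)\big)\Psi_1(x)
 =-a^{-1}y\,\Psi_2(y)\,\gamma_2\,\Psi_1(x).
\]
It also gives $\gamma_2\Psi_1(x)=\Psi_1(x)(\gamma_2-x\gamma_0)$, and
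\eqref{eq:recursion} follows. Now let $U$ be the right side. The arc
$e*\gamma_0$ can be drawn disjoint from $\gamma_2$: it climbs the lower half of
$\gamma_2$ on its right, follows $\gamma_1$, and climbs the upper half of
$\gamma_2$ on its left. So it commutes with $\Psi_2(y)$, and \eqref{eq:pass}
gives
\[
 eU=\Psi_1(x)\Psi_0(-xy)\,(e+xy\;e*\gamma_0)\,\Psi_2(y)
   =U\,(e-y\;e*\gamma_2+xy\;e*\gamma_0).
\]
Closing up yields \eqref{eq:recursion}.

Let $\sum_nU_ny^n$ be the difference of the two sides. Then $U_0=0$. If $n\geq1$
and $U_{n-1}=0$, then $(\varphi-\delta)U_n=0$ by \eqref{eq:recursion}. By (S1),
each coefficient of $U_n$ is a combination of diagrams which cross $e$ exactly
$n$ times, always upwards. On such a diagram $(\varphi-\delta)^k$ inserts
$(\rho-\delta)^k$, where $\rho$ is the ring around $n$ parallel strands, viewed
in the Hecke algebra $\mathcal H_n$. Switching the $n$ upper crossings of the
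ring one at a time gives
\[
 \rho-\delta=-a^{-1}z\,(\beta_1+\dots+\beta_n)
\]
with pure braids $\beta_j$. At $z=0$ the Hecke algebra becomes the group algebra
of the symmetric group, and $\sum_j\beta_j$ becomes the scalar $n$. So
multiplication by $\sum_j\beta_j$ has nonzero determinant, and $\rho-\delta$ is
invertible. Its minimal polynomial has nonzero constant term and annihilates
$\varphi-\delta$ on the span of these diagrams. Hence $U_n=0$.
\end{proof}

A crossing is \emph{mixed} if its strands belong to different components.

\begin{corollary}\label{cor:crossing}
Let $\cL_+,\cL_-,\cL_0$ be a skein triple at a mixed crossing between $\cK_1$
and $\cK_2$. There is a link $\cL'=\cK_0\cup\cL_+$, whose extra component
$\cK_0$ is the merged component of $\cL_0$ as a framed knot, such that
\begin{equation}\label{eq:crossing}
 G_{\vec d}(\cL_-)-G_{\vec d}(\cL_+)
 =\sum_{k=1}^{\min(d_1,d_2)}G_{(k,\,d_1-k,\,d_2-k,\,d_3,\dots,d_L)}(\cL').
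\end{equation}
\end{corollary}

\begin{proof}
Say $\cK_1$ is the upper strand in $\cL_+$. Let the two strands meet at the
crossing. The blackboard ribbon along $\cK_1\cup\cK_2$ is then a copy of
$\Sigma$, embedded in the complement of the other components. Together with
those components, $\gamma_1\gamma_2$, $\gamma_2\gamma_1$ and $\gamma_0$ give
$\cL_+$, $\cL_-$ and $\cL_0$. Let $\cL'$ be given by $\gamma_1\gamma_0\gamma_2$.
The framing of $\cK_0=\gamma_0$ is
$\tau_0=\tau_1+\tau_2+2\lk(\cK_1,\cK_2)-1$, with the linking number taken in
$\cL_+$. So for $x=(-1)^{\tau_1}x_1$ and $y=(-1)^{\tau_2}x_2$ we have
$-xy=(-1)^{\tau_0}x_1x_2$. Lemma \ref{lem:pentagon} now reads
\[
 Y(\cL_-)=Y(\cL')\big|_{x_0=x_1x_2}.
\]
This substitution commutes with $\Log$. Compare the coefficients of
$x^{\vec d}$; the term free of $x_0$ is $G_{\vec d}(\cL_+)$.
\end{proof}

\subsubsection*{From knots to torus knots}
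A \emph{site} of a diagram $D$ is a disc which meets $D$ in two parallel arcs
with the same direction. There is a site just beyond every crossing, and
smoothing a crossing produces one. Sites used together are assumed disjoint.
Given sites $u_1,u_2$, let $Du_1^iu_2^j$ be the diagram with the two-strand
braids $\sigma^i$ and $\sigma^j$ inserted at them. Put
$\Delta_i=u_i-u_i^{-1}$, and extend invariants linearly to formal sums of
diagrams.

If the two arcs of a site lie on different components, inserting a crossing
merges them. If they lie on the same component, it splits that component in two,
and the new crossing is mixed.

\begin{lemma}\label{lem:knots}
Let $c$ be an invariant of framed knots with values in an abelian group. Suppose
that:
\begin{itemize}
\item[(a)] $c(D\Delta_1)=c(D\Delta_2)$ whenever $D$ has two components and each
of the sites $u_1,u_2$ meets both of them;
\item[(b)] if $c$ vanishes on a knot with one framing, it vanishes on that knot
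with every framing;
\item[(c)] $c(T_n)=0$ for all odd $n\in\Z$.
\end{itemize}
Then $c=0$.
\end{lemma}

\begin{proof}
Call two sites of a knot diagram $D$ \emph{interlaced} if the knot visits them
alternately. We first show that
\begin{equation}\label{eq:move}
 c(D\Delta_1\Delta_2)=c(D\Delta_3^2)
 \qquad\text{if $u_1,u_2$ are interlaced and $u_3$ is any site.}
\end{equation}
The diagram $Du_1^{\pm1}$ has two components. Both meet $u_2$, and both meet a
site just beyond the new crossing. By (a),
$c(Du_1^{\pm1}\Delta_2)=c(Du_1^{\pm1}\Delta_1)$. Subtracting, and then
exchanging $u_1$ and $u_2$, we get
\[
 c(D\Delta_1^2)=c(D\Delta_1\Delta_2)=c(D\Delta_2^2).
\]
In particular $c(D\Delta^2)$ takes the same value at any two interlaced sites.
This proves \eqref{eq:move} if $u_3$ is interlaced with $u_1$. If it is not, the
knot visits them in the cyclic order $u_1,u_1,u_3,u_3$. By second Reidemeister
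moves away from these sites, make the arc between the two visits to $u_1$ cross
the arc between the two visits to $u_3$. A site just beyond such a crossing is
interlaced with both $u_1$ and $u_3$, and \eqref{eq:move} follows again.

We now prove that $c(K\#T_n)=0$ for all odd $n$, by induction on the number of
crossings of a knot diagram $K$. By (b), framings do not matter in this
statement, and $n=1$ gives the lemma. Draw the summand $T_n$ as a small partial
closure of $\sigma^n$ on an arc of $K$, and let $u_3$ be a site in this braid.
Crossing changes turn $K$ into an unknot, for which (c) applies. So it suffices
to show that changing a crossing of $K$ does not change $c(K\#T_n)$. Smooth that
crossing, obtaining a two-component diagram $D$ with a site $u_1$. We must show
that $c(D\Delta_1)=0$.

Every mixed crossing of $D$ is a crossing of $K$. Smoothing one gives a knot
diagram $D'=K'\#T_n$ with a site $u_2$, where $K'$ has fewer crossings than $K$.
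The sites $u_1,u_2$ are interlaced in $D'$, because $u_1$ meets both components
of $D$. Changing this mixed crossing alters $c(D\Delta_1)$ by
$\pm c(D'\Delta_1\Delta_2)$. By \eqref{eq:move},
\[
 c(D'\Delta_1\Delta_2)=c(D'u_3^{2})-2c(D')+c(D'u_3^{-2}).
\]
The three knots on the right are $K'\#T_{n+2}$, $K'\#T_n$ and $K'\#T_{n-2}$ up
to framing, so all three terms vanish by induction.

We may therefore assume that one component of $D$ lies entirely above the other.
Then $Du_1$ and $Du_1^{-1}$ are both connected sums of these two components. Up
to framing, each is $K_1\#K_2\#T_n$, where $K_1$ and $K_2$ are the components of
the smoothing of $K$. The knot $K_1\#K_2$ has a diagram with fewer crossings
than $K$. Hence $c(Du_1)=c(Du_1^{-1})=0$.
\end{proof}

\subsubsection*{Torus knots}
Consider the $\Q[v^{\pm1},a^{\pm1}]$-module
\[
 \fM=z^{-2}\,\Q[v^{\pm1},a^{\pm1}]\subset\Q(v)[a^{\pm1}].
\]

\begin{lemma}\label{lem:torus}
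Let $n$ be odd and $d\ge1$. When $\bP(T_n)$ is expanded in power sums, the
coefficient of $p_d$ lies in $\fM$.
\end{lemma}

\begin{proof}
We have $p_{2d}=\sum_{i+j=2d-1}(-1)^js_{(i+1,1^j)}$, and the hook $(i+1,1^j)$
has $\kappa=2d(i-j)$. Pieri's rule gives, for any $b$,
\[
 (b-b^{-1})\sum_{i+j=2d-1}(-1)^jb^{i-j}s_{(i+1,1^j)}
 =\coef_{y^{2d}}\exp\sum_{r\ge1}\frac{(b^r-b^{-r})\,p_r\,y^r}{r}.
\]
Take $b=v^{nd}$. By (S2) and (S5),
\[
 \langle T_n\star\Pi_d\rangle=\frac{a^{nd}}{[nd]}\,
 \coef_{y^{2d}}\exp\sum_{r\ge1}\frac{[ndr]}{[r]}\,\frac{a^r-a^{-r}}{r}\,y^r .
\]
The framing of $T_n$ is even, so the coefficient of $p_d$ in
$\log\widetilde Z(T_n)$ is $\langle T_n\star\Pi_d\rangle/(d[d])$. Its
coefficient in $\bP(T_n)$ is therefore
\begin{equation}\label{eq:moebius}
 \frac1{d[d]}\sum_{k\mid d}\mu(k)\,\psi_k\langle T_n\star\Pi_{d/k}\rangle
 =\frac{a^{nd}}{d\,[d]\,[nd]}\sum_{k\mid d}\mu(k)E_k ,
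\end{equation}
where, with $j$ running over positive integers,
\[
 E_k=\coef_{y^{2d}}\exp\sum_{j:\ k\mid j}w_{k,j}\,\frac{a^j-a^{-j}}{j}\,y^j,
 \qquad w_{k,j}=k\,\frac{[ndj/k]}{[j]} .
\]
Each $w_{k,j}$ is a Laurent polynomial in $v$, and $E_k$ is a
$\Q[a^{\pm1}]$-combination of products $w_{k,j_1}\cdots w_{k,j_l}$ with
$j_1+\dots+j_l=2d$. So \eqref{eq:moebius} has at most a double pole at
$v=\pm1$. It remains to show that it has no pole at a zero $\zeta\ne\pm1$ of
$[nd]$.

Let $m$ be the order of $\zeta^2$, so that $m>1$ and $m\mid nd$. Put
$v=\zeta\exp(\epsilon)$. If $m\nmid j$, then $w_{k,j}=O(\epsilon)$, since its
numerator vanishes at $\zeta$ and its denominator does not. If $m\mid j$, then
$\zeta^j=\pm1$ and
\[
 w_{k,j}=\zeta^{j(nd/k-1)}\,k\,\frac{\sinh(ndj\epsilon/k)}{\sinh(j\epsilon)}
 =\zeta^{j(nd/k-1)}\,nd+O(\epsilon^2).
\]

Suppose $m\nmid d$. Then $[d][nd]$ has a simple zero at $\zeta$. Also
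$m\nmid2d$, because $\gcd(2d,nd)=d$. So every product contains a factor with
$m\nmid j$, and $E_k=O(\epsilon)$. There is no pole.

Suppose $m\mid d$. Then $[d][nd]$ has a double zero at $\zeta$. A product which
contains one factor with $m\nmid j$ contains at least two, and so is
$O(\epsilon^2)$. In every other product the signs multiply to
$\zeta^{2d(nd/k-1)}=1$. Hence
\[
 E_k=\coef_{y^{2d}}\exp\sum_{j:\ \lcm(k,m)\mid j}nd\,\frac{a^j-a^{-j}}{j}\,y^j
 \;+\;O(\epsilon^2).
\]
The main term depends on $k$ only through $\lcm(k,m)$. Choose a prime $p\mid m$,
and group the squarefree divisors of $d$ into pairs $k,pk$ with $p\nmid k$. The
two members of a pair have the same $\lcm$ with $m$ and opposite values of
$\mu$. Thus $\sum_k\mu(k)E_k=O(\epsilon^2)$, and again there is no pole.
\end{proof}

\subsubsection*{The pole structure}
We now combine the three lemmas.

\begin{proposition}\label{prop:poles}
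$G_{\vec d}(\cL)\in\fM$ for every framed link $\cL$ and every $\vec d\ne0$.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $\fM$. We prove by induction on $d\ge1$
the statement
\begin{equation}\tag{$\mathrm H_d$}
 G_{\vec d}(\cL)\equiv0\quad
 \text{for all $\cL$ and all $\vec d$ having some entry equal to $d$.}
\end{equation}
Assume $(\mathrm H_1),\dots,(\mathrm H_{d-1})$. For a framed knot $\cK$, let
$c(\cK)$ be the class of $G_d(\cK)$ modulo $\fM$. We check the hypotheses of
Lemma \ref{lem:knots}.

(a) Apply \eqref{eq:crossing} to a two-component link with $\vec d=(d,d)$. The
terms with $k<d$ lie in $\fM$ by $(\mathrm H_k)$. So at a mixed crossing
\[
 G_{(d,d)}(\cL_+)-G_{(d,d)}(\cL_-)\equiv-G_d(\cL_0).
\]
Let $D,u_1,u_2$ be as in (a). The diagrams $Du_1^{\pm1}$ are knots, so inserting
a crossing at $u_2$ gives a two-component link in which that crossing is mixed.
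Therefore
\[
 G_d(D\Delta_1)\equiv-G_{(d,d)}(D\Delta_1\Delta_2).
\]
The right side is symmetric in $u_1$ and $u_2$, which proves (a).

(b) Let $\bP_d(\cK)$ be the part of $\bP(\cK)$ of degree $d$. A monomial of
degree $d$ involving two or more variables has an exponent between $1$ and
$d-1$. By \eqref{eq:parallel} and the induction hypothesis,
\begin{equation}\label{eq:primitive}
 \bP_d(\cK)\equiv G_d(\cK)\,p_d
\end{equation}
coefficientwise, in any $\Q$-basis of the symmetric functions. Let $\cK'$ be
$\cK$ with its framing lowered by one. By (S2), and by \eqref{eq:psi} with $v$
inverted in the coefficients,
\[
 \theta^{-1}\Psi(-x)
 =\sum_A\frac{(-x/a)^{|A|}\,v^{-\kappa_A/2}}{\prod_\square[h(\square)]}\,Q_A
 =\exp\sum_{n\ge1}\frac{-(x/a)^n\,\Pi_n}{n[n]} .
\]
So $Y(\cK')$ is obtained from $\widetilde Z(\cK)$ by the substitution
$p_n\mapsto-(x/a)^n$. This commutes with every $\psi_k$, and hence with $\Log$.
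By \eqref{eq:primitive}, $c(\cK')=-a^{-d}c(\cK)$, which proves (b).

(c) This follows from \eqref{eq:primitive} and Lemma \ref{lem:torus}.

Thus $c=0$, and $(\mathrm H_d)$ holds when $\vec d$ has only one nonzero entry.
For general $\vec d$ we use a second induction, on $\sum_\alpha d_\alpha$. Choose
a component with entry $d$, and change a crossing between it and another
component. In \eqref{eq:crossing} we have $k\le d$. The terms with $k<d$ lie in
$\fM$ by $(\mathrm H_k)$. The term with $k=d$, if present, has an entry $d$ and
a smaller sum of entries, so it lies in $\fM$ too. Hence such changes preserve
$G_{\vec d}$ modulo $\fM$. Finitely many of them split the chosen component from
the rest, and then $G_{\vec d}=0$.
\end{proof}

By Proposition \ref{prop:poles} and Lemma \ref{lem:symmetry},
$z^2G_{\vec d}(\cL)$ is a Laurent polynomial which is invariant under
$v\mapsto-v$ and $v\mapsto v^{-1}$. It therefore lies in $\Q[z^2,a^{\pm1}]$.
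Together with \eqref{eq:parallel}, this proves part (i).

\subsection{Integrality}

Part (ii) follows by expanding at $v=0$.

\begin{Theorem}\label{thm:main}
For every framed link and every $\vec B\ne0$,
\[
 (q^{-1/2}-q^{1/2})^2\,P_{\vec B}\in
 \Z\big[(q^{-1/2}-q^{1/2})^2,\,t^{\pm1/2}\big].
\]
That is, the LMOV conjecture holds.
\end{Theorem}

\begin{proof}
Let $R=\Z[a^{\pm1}]((v))$. Each $[n]$ is a unit of $R$. By \eqref{eq:homfly},
(S1) and \eqref{eq:psi}, the series $Y(\cL)$ has coefficients in $R$ and
constant term $1$. Removing its terms one total $x$-degree at a time, we can
write
\[
 Y(\cL)=\prod_{\vec d\ne0}\ \prod_{i,j}
 \big(1-v^ia^jx^{\vec d}\,\big)^{-n_{\vec d,i,j}},
 \qquad\text{where }\sum_{i,j}n_{\vec d,i,j}\,v^ia^j\in R .
\]
For a monomial $w$ we have $\Log\big((1-w)^{-1}\big)=w$. So the last sum is the
expansion of $G_{\vec d}(\cL)$, and the Laurent polynomial $z^2G_{\vec d}(\cL)$
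has integer coefficients. Being invariant under $v\mapsto-v$ and
$v\mapsto v^{-1}$, it lies in
$\Z[v^2+v^{-2},a^{\pm1}]=\Z[z^2,a^{\pm1}]$. By \eqref{eq:parallel}, so does
$z^2P_{\vec B}$.
\end{proof}

\section{Concluding remarks}

The degree bound which Liu and Peng derive from the cut-and-join equation is
here a consequence of the theorem. Indeed
$\log\widetilde Z=\sum_k\psi_k\bP/k$ has at most a double pole at $q=1$. So in
$\log Z_{\mathrm{CS}}$ the coefficient of a product of $\ell$ power sums has
order at least $\ell-2$ there.

Poles at roots of unity are examined only in Lemma \ref{lem:torus}. A counting
interpretation of the single expression \eqref{eq:moebius} would remove this
last local calculation. The proof given here does not identify the integers
$N_{\vec B;\,g,Q}$ with counts of holomorphic curves. Since the pentagon
identity describes two holomorphic discs whose boundaries cross \cite{N}, it is
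natural to ask whether the reduction to torus knots has a geometric counterpart.

\end{document}
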